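\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Higher Logarithms in the Condensate Density of a Dilute Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The condensate fraction $n_0/n$ of a dilute Bose gas at zero temperature has an expansion in $x^{1/2}$ and $\ln x$, where $x=na^3$ and $a$ is the scattering length. Its logarithms have been known through order $x^{3/2}$. Using effective field theory, we obtain in closed form all logarithmic terms of order $x^2$ and the leading ones of orders $x^{5/2}$ and $x^3$, for any repulsive potential of finite range. The $x^2\ln^2x$ term allowed by power counting vanishes. The $x^2\ln x$ term does not depend on the three-body coupling, and it equals $6576\,x^2\ln x$ in $1-n_0/n$ for hard spheres. The $x^{5/2}\ln^2x$ and $x^3\ln^3x$ terms are universal. We also complete the dependence of the $x^{3/2}$ term on the potential.
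\end{abstract}

\maketitle

The first quantum corrections to the energy and condensate density $n_0$ of a homogeneous Bose gas go back to Bogoliubov\cite{Bogoliubov47} and to Lee, Huang, and Yang.\cite{LHY57} Together with Wu's term\cite{Wu59} they read
\begin{subequations}
\label{known}
\begin{gather}
\frac{E}{N}=\frac{2\pi\hbar^2an}{m}\Bigl[1+\frac{128\sqrt x}{15\sqrt\pi}+(8w\ln x+c_E)x+\cdots\Bigr],
\label{knownE}\\
1-\frac{n_0}{n}=\frac{8\sqrt x}{3\sqrt\pi}+\cdots .
\label{knownN}
\end{gather}
\end{subequations}
Here $m$ is the mass, $n$ the density, $a$ the scattering length, $x\equiv na^3$, and $w\equiv4\pi/3-\sqrt3$. The constant $c_E$ depends on the potential and can be obtained from the three-body problem.\cite{BN99,Tan08} Tsutsui and Kita\cite{TK13} proposed that reducible self-energy diagrams shift both $\sqrt x$ coefficients in proportion to a constant $c_{\rm ip}$ of order one. Rigorous results for the energy\cite{rigE} and, in recent preprints, for the depletion\cite{rigN} give $c_{\rm ip}=0$. Corrections to eq.\ (\ref{knownN}) must therefore be sought at higher orders.

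These orders form a double series,
\begin{equation}
1-\frac{n_0}{n}=\sum_{k\ge1}\ \sum_{0\le j\le k/2}C_{kj}\,x^{k/2}\ln^jx ,
\label{series}
\end{equation}
whose logarithms can be studied with the renormalization group.\cite{BN97} The closest earlier work is by Braaten, Hammer, and Hermans.\cite{BHH01} They found $C_{21}=0$ and $C_{31}=96w/\sqrt\pi$, and gave the dependence of $C_{30}$ on $c_E$ and the effective range $r_s$. Tan\cite{Tan08} showed that their treatment misses a short-range contribution $-2u$ to $C_{20}$, with $u$ defined in eq.\ (\ref{udef}) below. To our knowledge, the coefficients with $k\ge4$ have not been determined.

We will derive
\begin{subequations}
\label{main}
\begin{align}
C_{42}&=0,\label{C42}\\
C_{41}&=8w\Bigl(\frac{209\pi}{3}-8\sqrt3+\frac{640}{\pi}-\frac{28\pi^2}{3\sqrt3}\nonumber\\
&\hspace{12mm}-4\pi\frac{r_s}{a}-3u\Bigr),\label{C41}\\
C_{52}&=\frac{64w}{\sqrt\pi}\bigl(207w+26\sqrt3\,\bigr),\label{C52}\\
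C_{63}&=32w\Bigl(3+\frac{49w}{\sqrt3}\Bigr),\label{C63}\\
C_{30}&=\frac{12c_E-16u}{\sqrt\pi}-32\sqrt\pi\,\frac{r_s}{a}+C_* .\label{C30}
\end{align}
\end{subequations}
Only the term in $u$ is new in eq.\ (\ref{C30}), and $C_*$ is a universal three-loop number that we have not calculated. The derivation is perturbative and rests on the usual assumptions of low-energy effective field theory,\cite{BN99,BHH01} including the cancellation of infrared divergences in $n_0$. It is not a mathematical proof that the series (\ref{series}) exists.

Let the bosons interact through a nonnegative radial potential of finite range, which may have a hard core, and take $\hbar=2m=1$. The zero-energy two-body wave function $f(r)$ equals $1-a/r$ outside the potential. Following Tan, we introduce
\begin{equation}
u_0\equiv\int\Bigl[f(r)-1+\frac ar\Bigr]{\rm d}^3r,\qquad u\equiv\frac{u_0+\pi a^2r_s}{a^3}.
\label{udef}
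\end{equation}
At low momenta the gas is described by the normal-ordered Hamiltonian density\cite{BHH01}
\begin{gather}
{\cal H}=|\nabla\psi|^2+W(\rho)+\tfrac12(g'+g_3'\rho)(\nabla\rho)^2+\cdots,\label{H}\\
W(\rho)=\tfrac12g\rho^2+\tfrac16g_3\rho^3+\tfrac1{24}g_4\rho^4,\nonumber
\end{gather}
with $\rho=\psi^\dagger\psi$, $g=8\pi a$, and $g'=2\pi a^2r_s$. Galilean and time-reversal invariance allow no other two-body or three-body term with two gradients.

Occupation numbers change under a redefinition of the field,\cite{FH02} so $\psi$ must be distinguished from the microscopic field $\Psi$ that defines $n_0=\langle\Psi\rangle^2$. The latter is a local operator,
\begin{equation}
\Psi=\psi+\frac cg[\psi,H_{\rm int}]+c_3\psi^{\dagger2}\psi^3+c_4\psi^{\dagger3}\psi^4+\cdots,
\label{Psi}
\end{equation}
where $H_{\rm int}$ is the interaction part of eq.\ (\ref{H}). The commutator begins with $g\psi^\dagger\psi^2$, so its use is only a choice of operator basis. To fix $c$, compare the Fourier transform of $f$ at small $p$, which is $-4\pi a/p^2+u_0$, with its effective value $-(g+g'p^2)/2p^2+c$. This gives $c=ua^3$.

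In the uniform ground state the equation of motion implies $\langle[\psi,H_{\rm int}]\rangle=\mu\langle\psi\rangle$, with $\mu$ the chemical potential. Hence
\begin{equation}
n_0=\Bigl(1+\frac{c\mu}{g}\Bigr)^{\!2}(n-\tilde n)+2c_3n^3+2c_4n^4+\cdots .
\label{n0}
\end{equation}
Here $\tilde n=\int_{\bm p}\nu_p$, where $\nu_p$ is the momentum distribution of $\psi$ and $\int_{\bm p}\equiv\int{\rm d}^3p/(2\pi)^3$. The dots include loop corrections to the last two terms. We compute $\nu_p$ in dimensional regularization at a scale $\kappa$, and cut off the final integral at $p=\kappa$, dropping powers of $\kappa$. Integrals with power divergences always stand for their finite parts. The choice $\kappa^2=gn$ turns the loop integrals into pure numbers. Then $\ln x$ enters only through the running of the couplings with $L\equiv\ln(\kappa^2a^2)=\ln x+{\rm const}$.

The power counting is as follows. Each loop costs $x^{1/2}$. An insertion of $g'$, $g_3$, or $c$ costs $x$, one of $g_3'$, $g_4$, or $c_3$ costs $x^2$, and one of $c_4$ costs $x^3$. We call this exponent the weight of the coupling. Two-body couplings do not run, and in three dimensions overall logarithmic divergences need an even number of loops. The $L$ derivative of a coupling of weight $k$ thus involves couplings of total weight at most $k-1$. The coupling is therefore a polynomial in $L$ of degree at most $k$, which explains the range of $j$ in eq.\ (\ref{series}).

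The terms omitted from eqs.\ (\ref{H}) and (\ref{Psi}) do not affect eq.\ (\ref{main}). Those of weight two are two-body gradient terms, which carry no logarithm and first enter at order $x^{5/2}$. The others enter from order $x^{7/2}$ on.

Two of the running couplings are fixed by the large-$p$ tail of $\nu_p$. Let this tail contain $(\tau_3n^3+\tau_4n^4)/p^3$. Since eq.\ (\ref{n0}) cannot depend on $\kappa$,
\begin{equation}
\frac{{\rm d}c_j}{{\rm d}L}=\frac{\tau_j}{8\pi^2}\qquad(j=3,4).
\label{RG}
\end{equation}
For $j=4$ we need only the $L^2$ term of this equation. Insertions of $c$ and $c_3$ do not alter that term, because $c_3$ will turn out to be linear in $L$.

We now recall two results of ref.\ \onlinecite{BHH01}. First, matching the energy to eq.\ (\ref{knownE}) gives
\begin{equation}
\frac{g_3n}{g}=3(8wL+c_E+{\rm const})\,x,
\label{g3}
\end{equation}
with a universal constant. Second, with $M\equiv nW''(n)$, the one-loop depletion to first order in the gradient couplings is
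\begin{equation}
\tilde n^{(1)}=\frac{(2M)^{3/2}}{24\pi^2}\bigl[1-6n(g'+g_3'n)\bigr].
\label{oneloop}
\end{equation}
Equations (\ref{knownE}) and (\ref{g3}) also give
\begin{equation}
\frac{\mu}{gn}=1+\frac{32\sqrt x}{3\sqrt\pi}+12wxL+O(x).
\label{mu}
\end{equation}
Inserting eqs.\ (\ref{g3})--(\ref{mu}) into eq.\ (\ref{n0}) reproduces eq.\ (\ref{knownN}), $C_{31}$, and Tan's term $-2u$. At order $x^{3/2}$ the factor containing $c$ adds $-2u(32/3-8/3)/\sqrt\pi=-16u/\sqrt\pi$ to the depletion. This proves eq.\ (\ref{C30}) within the effective theory.

The higher orders require a few integrals over three momenta with ${\bm p}_1+{\bm p}_2+{\bm p}_3=0$. Put $\epsilon_i=p_i^2$ and
$$
\Omega_0\equiv\sum_i\epsilon_i,\qquad S\equiv\sum_i\epsilon_i^{-1},\qquad S_2\equiv\sum_i\epsilon_i^{-2},
$$
and let $\{X\}$ denote $16\pi\int_{{\bm p}_2}X$ at $p_1=1$. Integration over the angle and then over $p_2$ gives
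\begin{equation}
\Bigl\{\frac{p_2^{s-2}}{\Omega_0}\Bigr\}=\frac{4\sin\frac{\pi s}6}{s\cos\frac{\pi s}2},\quad
\Bigl\{\frac{p_2^{s-2}}{\Omega_0^2}\Bigr\}=\frac{2\sin\frac{\pi(1-s)}6}{\sqrt3\cos\frac{\pi s}2}.
\label{mellin}
\end{equation}
If $X$ is homogeneous of degree $-6$ in the momenta, $\{X\}$ is an integral over rays in $({\bm p}_1,{\bm p}_2)$ space. It does not matter which $p_i$ is set to one, so $\{X\}$ is unchanged by permuting the momenta. In this way we find
\begin{gather}
\{S/\Omega_0\}=w,\qquad\{S^2/\Omega_0\}=3w,\nonumber\\
\{S_2/\Omega_0\}=-3\sqrt3,\qquad\{S/\Omega_0^2\}=\sqrt3,\label{table}\\
\bigl\{\bigl({\textstyle\sum_i}p_i^{-1}\bigr)^2/\Omega_0^2\bigr\}=7/\sqrt3,\qquad\{\Omega_0^{-3}\}=1/(6\sqrt3),\nonumber
\end{gather}
the last by direct integration. Let $\partial_\eta$ be the derivative under a common shift $\epsilon_i\to\epsilon_i+\eta$. Then
\begin{equation}
\{\partial_\eta S^2\}=\{\partial_\eta S_2\}=\{\partial_\eta(S/\Omega_0)\}=0 .
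\label{zeros}
\end{equation}
The first two reduce to integrals without a scale, and the third equals $-\{S_2/\Omega_0\}-3\{S/\Omega_0^2\}$.

We turn to the two-loop depletion, setting $g'=g_3'=0$ for the moment. Define $\gamma\equiv nW'''/W''$ and $\delta\equiv n^2W''''/W''$. We obtain $\nu_p$ as the functional derivative of the energy density with respect to $\epsilon_p$ at fixed $n$. Write $\psi=\sqrt{n-\tilde n}+\chi$ with $\chi_{\bm p}=u_pb_{\bm p}-v_pb^\dagger_{-{\bm p}}$. Bogoliubov theory gives
\begin{gather*}
\alpha_p\equiv(1+2M/\epsilon_p)^{1/2},\qquad E_p=\epsilon_p\alpha_p,\\
(u_p\pm v_p)^2=\alpha_p^{\pm1}.
\end{gather*}
The normal-ordered variances of ${\rm Re}\,\chi$ and ${\rm Im}\,\chi$ are $I_-/2$ and $I_+/2$, where $I_\pm\equiv\frac12\int_{\bm p}(\alpha_p^{\pm1}-1)$. To second order in $I_\pm$, Wick's theorem yields
\begin{gather*}
\langle(\rho-n)^2\rangle=2nI_-+\tfrac12(I_+^2-2I_+I_--I_-^2),\\
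\langle(\rho-n)^3\rangle=6nI_-^2,\qquad\langle(\rho-n)^4\rangle=12n^2I_-^2 .
\end{gather*}
The term $2nI_-$ belongs to the one-loop energy. The rest gives the first part of the two-loop energy density,
\begin{subequations}
\label{e2}
\begin{equation}
e_a=\frac Mn\Bigl[\frac{I_+^2-2I_+I_--I_-^2}{4}+\Bigl(\gamma+\frac\delta2\Bigr)I_-^2\Bigr].
\end{equation}
The cubic term $(M/\sqrt n)[\chi^{\dagger2}\chi+\chi^\dagger\chi^2+\gamma(\chi+\chi^\dagger)^3/6]$ creates three quasiparticles with the amplitude
$$
V=\frac M{\sqrt n}\Bigl[\gamma\prod_i(u_i-v_i)-\sum_i(u_i-v_i)(u_jv_k+v_ju_k)\Bigr],
$$
where $j$ and $k$ are the two indices other than $i$. With $\Omega\equiv\sum_iE_i$ and $B\equiv\sum_{j<k}\alpha_j\alpha_k$, the second-order shift $-\frac16\int\!\!\int V^2/\Omega$ is
\begin{equation}
e_b=-\frac{M^2}{24n}\int_{{\bm p}_1}\!\int_{{\bm p}_2}\!F,\qquad F\equiv\frac{(B-3-2\gamma)^2}{\alpha_1\alpha_2\alpha_3\,\Omega}.
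\end{equation}
\end{subequations}

To evaluate the depletion, take $M=1$ and impose a lower cutoff $p_0$ on $p$. Let $J\equiv\int_{p_0}^\infty{\rm d}p/E_p$. Elementary integrals give
\begin{gather*}
I_-=\frac{\sqrt2}{3\pi^2},\qquad I_+=-\frac{\sqrt2}{6\pi^2},\\
\partial_\eta I_-=\frac{\sqrt2}{8\pi^2},\qquad\partial_\eta I_+=-\frac{J}{4\pi^2},
\end{gather*}
so that $e_a$ contributes
\begin{equation}
\tilde n_a=\frac1{\pi^4n}\Bigl(\frac{\sqrt2J}{16}-\frac1{48}+\frac\gamma6+\frac\delta{12}\Bigr).
\label{na}
\end{equation}

The contribution of $e_b$ can be reduced to one spatial dimension by a device similar to the dimensional shifts of Feynman integrals.\cite{Tarasov96} The measure in $e_b$ equals ${\rm d}\epsilon_1{\rm d}\epsilon_2{\rm d}\epsilon_3/64\pi^4$ on the region where $p_1,p_2,p_3$ form a triangle. Define $\Phi(p_1)\equiv\int{\rm d}\epsilon_2{\rm d}\epsilon_3F$, and put $p_{2,3}=Q\pm y/2$ with $Q>p_1/2$ and $|y|<p_1$. Differentiation of the limits shows that
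$$
\int{\rm d}\epsilon_2{\rm d}\epsilon_3\frac{\partial F}{\partial\epsilon_1}=\frac{{\rm d}\Phi}{{\rm d}\epsilon_1}+\frac{2}{p_1}R(p_1),
$$
where $R(p_1)\equiv\int_{-\infty}^\infty{\rm d}p_2\,p_2p_3F$ runs over collinear momenta. In $R$ the $p_i$ are signed numbers with zero sum. It follows that
\begin{equation}
\tilde n_b=-\frac{\Phi(\infty)-\Phi(0)+4\int_{p_0}^\infty R(p)\,{\rm d}p}{512\pi^4n}.
\label{nb}
\end{equation}
We need this to first order in $\gamma$. As $p_1\to0$, we have $F\simeq4/(E_1E_2)$. Since the finite part of $\int_0^\infty p^2{\rm d}p/E_p$ is $-\sqrt2$, we get $\Phi(0)=-32$. As $p_1\to\infty$, only the term $-8\gamma S/\Omega_0$ of $F$ survives in $\Phi=16\pi^2p_1\int_{{\bm p}_2}F$. Hence $\Phi(\infty)=-8\pi w\gamma$.

On the collinear configurations the energy denominator cancels. Put $\beta_i\equiv p_i\alpha_i$, so that $\beta_i^2=p_i^2+2$ and $\Omega=\sum_ip_i\beta_i$. Multiplying out and using $\sum_ip_i=0$, we find
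\begin{gather*}
\Omega\sum_i\beta_i=p_1p_2p_3\,(3-B),\\
B\sum_{j<k}\frac1{\beta_j\beta_k}=-\sum_{j<k}\frac{1+2/(p_jp_k)}{\beta_j\beta_k}.
\end{gather*}
The first identity gives $F=(3+4\gamma-B)\sum_{j<k}(\beta_j\beta_k)^{-1}+O(\gamma^2)$. The second then gives
\begin{equation}
F=\sum_{j<k}\frac{4(1+\gamma)p_jp_k+2}{E_jE_k}+O(\gamma^2).
\label{line}
\end{equation}
With $t(p)\equiv1-p^2/E_p$ and a star for convolution, this leads to
$$
R=\frac{8\sqrt2}{E_p}+(1+\gamma)\bigl(4\,t*t-16\sqrt2\,t\bigr)+2\beta^{-1}\!*\beta^{-1}.
$$
The integral of $t$ over the real line is $2\sqrt2$. The Fourier transform of $\beta^{-1}$ tends to $\pm i\pi$ on the two sides of the origin, so the integral of $\beta^{-1}*\beta^{-1}$ over the real line is $-\pi^2$. Therefore
$$
\int_{p_0}^\infty R\,{\rm d}p=8\sqrt2J-16(1+\gamma)-\pi^2 .
$$
The infrared divergence $J$ cancels between eqs.\ (\ref{na}) and (\ref{nb}). Restoring $M$, we obtain
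\begin{equation}
\tilde n^{(2)}=\frac{M^3}{\pi^4n}\Bigl[\frac{\pi^2}{128}+\frac1{24}+\Bigl(\frac7{24}+\frac{\pi w}{64}\Bigr)\gamma+\frac\delta{12}\Bigr]
\label{twoloop}
\end{equation}
up to terms of order $\gamma^2$. To first order in $g_3$ we have $\gamma=g_3n/g$ and $M=gn(1+\gamma)$, and eq.\ (\ref{twoloop}) becomes
\begin{equation}
\frac{\tilde n^{(2)}}n=x\Bigl[4\pi+\frac{64}{3\pi}+\Bigl(12\pi+8w+\frac{640}{3\pi}\Bigr)\frac{g_3n}g\Bigr].
\label{twoloop2}
\end{equation}
The first two terms are the universal part of $C_{20}$. They contain no logarithm, in agreement with ref.\ \onlinecite{BHH01} and contrary to ref.\ \onlinecite{Schakel10}. The term linear in $g_3$ is ultraviolet finite as well. Thus $\tau_3$ contains no term $a^2g_3$, and $c_3$ contains no $L^2$. Since $c_3$ is the only possible source of $x^2\ln^2x$, eq.\ (\ref{C42}) follows.

By dimensional analysis, the remaining terms of $\tau_3$ are proportional to $a^6$ and $a^3g'$. The first is a four-loop effect in the gas. However, like other three-body tails,\cite{tails} it is fixed by the wave function $\varphi$ of three particles incident at rest. The order-$n^3$ part of the tail is $\frac12n^3\int_{{\bm p}_2}|\varphi|^2$, with the incident wave normalized to one.

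For contact interactions at total energy $\omega$, the scattered wave is $-g\sum_iA(p_i)/(\Omega_0-\omega)$. The amplitude obeys the Skorniakov--Ter-Martirosian equation\cite{STM57}
\begin{align}
A(p_1)={}&A_{\rm in}+a\sqrt{\tfrac34p_1^2-\tfrac12\omega}\;A(p_1)\nonumber\\
&-16\pi a\int_{{\bm p}_2}\frac{A(p_2)}{\Omega_0-\omega}+{\rm const},
\label{STM}
\end{align}
where the constant comes from $g_3$. We set $\omega=0$ and $A_{\rm in}=(2\pi)^3\delta({\bm p}_1)$. By eq.\ (\ref{mellin}), one iteration maps $p^{s-2}$ to $a\lambda(s)p^{s-1}$, where
$$
\lambda(s)=\frac{\sqrt3}2-\frac{4\sin(\pi s/6)}{s\cos(\pi s/2)} .
$$
We have $\lambda(0)=-w/2$, $\lambda(2)=3\sqrt3/2$, and $\lambda'(2)=\pi/6-\sqrt3/2$. The pole at $s=1$ has residue $4/\pi$. It is absorbed by $g_3$ and leaves a logarithm. Consequently,
\begin{gather}
A=(2\pi)^3\delta({\bm p})-\frac{8\pi a}{p^2}+\frac{4\pi wa^2}p+A_2+A_3\,p+\cdots,\nonumber\\
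A_2=16wa^3\ln(pa)+{\rm const},\label{A}\\
A_3=a\lambda(2)A_2+16wa^4\lambda'(2).\nonumber
\end{gather}
This agrees with eqs.\ (40b) and (41a) of ref.\ \onlinecite{Tan08} at $r_s=0$.

Three products contribute to the coefficient of $p_1^{-3}$ in $\int_{{\bm p}_2}[\sum_iA(p_i)]^2/\Omega_0^2$.

(i) The delta functions in ${\bm p}_2$ and ${\bm p}_3$, multiplied by the $A_3$ term, give $2A_3$.

(ii) The $p^{-2}$ term multiplied by $A_2$ gives $-3a\{S/\Omega_0^2\}A_2=-3\sqrt3\,aA_2$. Here $A_2(p_j)$ has been replaced by $A_2(p_1)$. This is allowed because $\{S\ln(p_j/p_1)/\Omega_0^2\}=0$ by permutation symmetry.

(iii) The square of the $p^{-1}$ term gives $7\pi w^2a^4/\sqrt3$ by eq.\ (\ref{table}).

\noindent
The function $A_2$ cancels between (i) and (ii), which confirms eq.\ (\ref{C42}) independently. Multiplying the sum by $g^2/2$, we find
\begin{subequations}
\label{tau3}
\begin{equation}
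\tau_3\big|_{g'=0}=32\pi^2wa^6\Bigl[\frac{7\pi w}{\sqrt3}+16\Bigl(\frac\pi3-\sqrt3\Bigr)\Bigr].
\end{equation}

The term in $g'$ is a two-loop effect. At two loops a $p^{-3}$ tail arises only from $e_b$ with all three momenta large. The regions where one momentum stays small give even powers of $1/p$, as do the factorized diagrams. By permutation symmetry, the coefficient of the tail is $\{\partial_\eta X\}/16\pi$, where $X$ is the part of $-V^2/6\Omega$ of degree $-4$ in the momenta. The shift $\eta$ acts on the kinetic energies only, and not on the momenta in the vertices.

With $g_i=g+g'p_i^2$ we have $v_i\simeq ng_i/2\epsilon_i$, so that to lowest order in $n$
$$
V=-\frac{n^{3/2}}2\sum_{i\ne j}\frac{g_ig_j}{\epsilon_j}.
$$
Substituting $p_i^2=\epsilon_i-\eta$ turns the sum into $2g^2S+gg'(\Omega_0S+3-4\eta S)$ to first order in $g'$. The part of $X$ linear in $g'$ is therefore
$$
-\tfrac16n^3g^3g'\bigl(S^2+3S/\Omega_0-4\eta S^2/\Omega_0\bigr).
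$$
By eq.\ (\ref{zeros}) only the last term contributes, and
\begin{equation}
\tau_3-\tau_3\big|_{g'=0}=64\pi^2wa^3g' .
\label{tau3b}
\end{equation}
\end{subequations}

We can now collect the coefficient of $x^2L$ in $1-n_0/n$. Its sources are eq.\ (\ref{twoloop2}) with eq.\ (\ref{g3}), the chemical potential (\ref{mu}), and $c_3$ from eqs.\ (\ref{RG}) and (\ref{tau3}). In this order they give
$$
C_{41}=24w\Bigl(12\pi+8w+\frac{640}{3\pi}\Bigr)-24wu-\frac{\tau_3}{4\pi^2a^6},
$$
which simplifies to eq.\ (\ref{C41}).

The next two orders need the $L^2$ terms of $g_3'$ and $g_4$. Both are generated at two loops by one insertion of $g_3\simeq192\pi wa^4L$.

For $g_3'$, we iterate eq.\ (\ref{STM}) twice at $\omega\ne0$, starting from $A=1$. The first iteration gives $3a(3p^2/4-\omega/2)^{1/2}$. Expanding the integrand of the second at large $p_2$, we find the divergence
$$
-\frac{\sqrt3}{\pi}a^2(\omega-4p_1^2)\ln\Lambda ,
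$$
with $\Lambda$ an ultraviolet cutoff. On the energy shell, the average of $p_i^2$ over the three particles is $\omega/3$. The same divergence occurs on the incoming and outgoing sides of the vertex, so the amplitude contains $2a^2g_3\omega\ln\Lambda/(\sqrt3\pi)$. The gradient term in eq.\ (\ref{H}) has the on-shell matrix element $g_3'\omega$. Hence
\begin{equation}
\frac{{\rm d}g_3'}{{\rm d}L}\simeq-\frac{a^2g_3}{\sqrt3\pi},\qquad g_3'\simeq-32\sqrt3\,wa^6L^2 .
\label{g3p}
\end{equation}

For $g_4$, we expand $F$ at large momenta, using $\alpha^{-1}=1-M/\epsilon+3M^2/2\epsilon^2+\cdots$ and $\Omega=\Omega_0+3M+\cdots$. To first order in $\gamma$, its part of degree $-6$ is $M^2(4S^2/\Omega_0+\gamma Y)$, where
$$
Y\equiv\frac{6(S^2+S_2)}{\Omega_0}+\frac{24S}{\Omega_0^2},\qquad\{Y\}=18w+6\sqrt3 .
$$
The logarithmic divergence of $e_b$ is then compensated by
$$
\frac{{\rm d}W(n)}{{\rm d}L}=\frac{M^4}{1536\pi^3n}\bigl[12w+(18w+6\sqrt3)\gamma\bigr].
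$$
The $n^3$ term reproduces the running in eq.\ (\ref{g3}). The $n^4$ term gives ${\rm d}g_4/{\rm d}L\simeq48(11w+\sqrt3)a^3g_3$, so that
\begin{equation}
g_4\simeq4608\pi w(11w+\sqrt3)\,a^7L^2 .
\label{g4}
\end{equation}
Because $c_3$ has no $L^2$ term, the whole of $x^{5/2}L^2$ comes from eq.\ (\ref{oneloop}), with $M=gn+g_3n^2+g_4n^3/2$. The contributions of $g_3^2$, $g_4$, and $g_3'$ add up to
$$
C_{52}=\frac8{3\sqrt\pi}\bigl[216w^2+432w(11w+\sqrt3)+192\sqrt3\,w\bigr],
$$
which is eq.\ (\ref{C52}).

The only source of $x^3L^3$ is $c_4$. It requires the $L^2$ term of $\tau_4$, that is, the two-loop tails proportional to $g_4$, $g_3^2$, and $g_3'$. The first vanishes, since eq.\ (\ref{twoloop}) is finite to first order in $\gamma$ and $\delta$.

For the second, the $\gamma^2$ part of $F$ of degree $-4$ is $-4\gamma^2M(S/\Omega_0+3/\Omega_0^2)$. By eqs.\ (\ref{table}) and (\ref{zeros}), it contributes $-ag_3^2/(4\sqrt3)$ to $\tau_4$.

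The coupling $g_3'$ acts in two ways. It adds $g_3'n$ to $g'$, which contributes $64\pi^2wa^3g_3'$ by eq.\ (\ref{tau3b}). It also adds to the cubic vertex a term equivalent to
$$
\gamma=\frac{ng_3'}{2g}\sum_ip_i^2=\frac{ng_3'}{2g}(\Omega_0-3\eta).
$$
Equation (\ref{zeros}) gives $\{\partial_\eta(\Omega_0Y)\}=0$, so only $-3\eta$ matters, and it contributes $2\pi^2a^3g_3'\{Y\}$. Altogether,
\begin{align}
\tau_4&\simeq-\frac{ag_3^2}{4\sqrt3}+4\pi^2(25w+3\sqrt3)\,a^3g_3'\nonumber\\
&\simeq-\sqrt3\pi^2w\,(6272w+384\sqrt3)\,a^9L^2 .
\end{align}
Equation (\ref{RG}) then gives $-2c_4n^3\simeq-\tau_4n^3L/12\pi^2$, which is $C_{63}x^3L^3$ with eq.\ (\ref{C63}). This completes the derivation of eq.\ (\ref{main}).

We close with numerical values. The universal part of $C_{41}$ is $6988$, while $C_{52}=4.91\times10^4$ and $C_{63}=5.70\times10^3$. Hard spheres have $r_s=2a/3$ and $u=4\pi/3$, so that $C_{41}=6576$. At $x=10^{-4}$ their $x^2\ln x$ term is $-6.1\times10^{-4}$, compared with the leading depletion $1.5\times10^{-2}$.

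An absolute prediction at this accuracy still needs the constants that accompany the logarithms. These are $C_*$ and $C_{40}$, of which the latter contains a further short-range parameter, the value of $c_3$ at $L=0$. However, $C_*$ cancels between two gases with the same $a$ and $n$. The difference of their condensate fractions is thus determined by $c_E$, $r_s$, and $u$ with an error of order $x^2$. Diffusion Monte Carlo calculations for several potentials of equal scattering length, such as those of ref.\ \onlinecite{GBC99}, could test this if carried out with higher precision. The measurement of ref.\ \onlinecite{Lopes17} confirms eq.\ (\ref{knownN}) with statistical and systematic errors of 15\% and 20\%, which is not yet enough to isolate the higher terms.

\end{document}
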